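\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfntn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eg}{e_{\mathrm{grav}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}

\title{Global controllability of Boussinesq flows with viscous heating: a sharp geometric condition}
\author{Claude}
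\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when an incompressible fluid that is heated by its own friction, and whose absolute temperature stays nonnegative, is globally approximately controllable by localized forces and heat sources. On the $2$D torus, this holds if and only if the control region contains a non-contractible loop. In a bounded $2$D or $3$D domain with insulated no-slip walls, it holds if the control region surrounds the whole wall, and it fails as soon as a piece of the wall is left free. In the negative cases, the reachable set is nowhere dense at every time. Thus, neither the known controllability by temperature alone nor the recent positive answer to J.-L.~Lions' problem extends to this model. The proofs rest on two estimates for the temperature equation that require no a priori bound on the strain. One of them shows that no stirring can cool the fluid faster than exponentially.
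\end{abstract}

\section{Introduction}

We characterize the regions from which a viscous, heat-conducting, incompressible fluid can be steered close to every state, when the heat produced by friction is kept in the model. Large data controllability is usually obtained from auxiliary flows of speed $\delta^{-1}$ that act during a short time $\delta$. Unless such a flow is rigid, it dissipates an energy of order $\delta^{-1}$, which the classical Boussinesq system discards. One could hope to dispose of this heat by sweeping the warm fluid into the control region, where it can be cooled at will. We prove that no strategy achieves this. Global controllability survives only in those geometries that allow the uncontrolled fluid to be moved quickly as a rigid body.

\subsection{The main controllability problem}

Let $M$ be either $\T^2=\R^2/2\pi\mathbb{Z}^2$ or a smooth bounded connected domain $\Omega\subset\R^d$ with $d\in\{2,3\}$. Given a nonempty open set $\omega\subset M$, we consider a velocity $u$, a pressure $p$, and an absolute temperature $\theta$ satisfying
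\begin{equation}\label{eq:main}
\begin{gathered}
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=g(\theta-\theta_*)\eg+\mathbb{I}_\omega\xi,\qquad \nabla\cdot u=0,\\
\partial_t\theta-\kappa\Delta\theta+u\cdot\nabla\theta=\gamma|Du|^2+\mathbb{I}_\omega\eta,\qquad \theta\ge0,\\
u=0\ \text{ and }\ \partial_n\theta=0\ \text{ on }\partial M.
\end{gathered}
\end{equation}
Here $Du=\frac12(\nabla u+\nabla u^\top)$ is the strain rate, $\eg$ is the last coordinate vector, and $\nu,\kappa,\theta_*>0$ and $g,\gamma\geq0$ are constants. The controls are the force $\xi$ and the heat source $\eta$, which may have either sign.

The physical value of $\gamma$ is $2\nu$ divided by the specific heat, while $\gamma=0$ gives the classical Boussinesq system. For $g=0$, one obtains the incompressible Navier--Stokes--Fourier system. Since a common constant can be added to $\theta$ and $\theta_*$, the condition $\theta\ge0$ can also be read as saying that the fluid is never colder than a given coolant.

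\subsection{Notations}

The space $\bV$ consists of the divergence-free $H^1$ fields that vanish on $\partial M$, and $\bH$ is its closure in $L^2$. No condition is imposed on averages. With the subscript $+$ indicating nonnegative functions, we set
\[
\cX=\bV\times L^2_+(M),\qquad \cY=\bH\times L^1_+(M).
\]
A \emph{trajectory} on $[0,T]$ is a solution to \eqref{eq:main}, for some $\xi,\eta\in L^2(M\times(0,T))$, such that
\[
u\in C([0,T];\bV)\cap L^2((0,T);H^2),\qquad \theta\in C([0,T];L^2_+)\cap L^2((0,T);H^1).
\]
The temperature equation is understood weakly, and $\partial_t\theta\in L^2((0,T);(H^1)')$.

For $z_0=(u_0,\theta_0)\in\cX$, let $\cR_T(z_0)$ be the set of final states of all trajectories on $[0,T]$ that start from $z_0$. The system is \emph{globally approximately controllable in time $T$} if $\cR_T(z_0)$ is dense in $\cX$ for each $z_0\in\cX$. The negative results are stated in the weaker topology of $\cY$.

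We write $\|\cdot\|_q$ for the $L^q$ norm, $B_R=B(0,R)$, and $x^\perp=(-x_2,x_1)$. Integrals without a domain are taken over the whole spatial domain. The constants $c,C>0$ may change from line to line.

\subsection{Main results}

We begin with the torus.

\begin{thrm}\label{thm:torus}
Let $M=\T^2$ and $\gamma>0$, and assume that $\omega$ has a smooth boundary.
\begin{itemize}
\item[(a)] If $\omega$ contains a non-contractible loop, then \eqref{eq:main} is globally approximately controllable in every time $T>0$.
\item[(b)] Otherwise, $\cR_T(z_0)$ is nowhere dense in $\cY$ for every $T>0$ and every $z_0\in\cX$.
\end{itemize}
\end{thrm}

Part (b) follows from a description of the states that can be approached. It also covers the case of a temperature control alone.

\begin{thrm}\label{thm:structure}
Let $M=\T^2$ and $\gamma>0$. Let $\cG$ be a connected open set disjoint from $\omega$, and assume one of the following:
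\begin{itemize}
\item[(A1)] $\cG$ contains two loops with linearly independent homology classes;
\item[(A2)] $\cG$ contains a non-contractible loop, and only trajectories with $\xi=0$ are admitted.
\end{itemize}
Let $z_0=(u_0,\theta_0)\in\cX$ and $(u_1,\theta_1)\in\cY$.
\begin{itemize}
\item[(i)] If $(u_1,\theta_1)$ lies in the closure of $\cR_T(z_0)$ in $\cY$ for some $T>0$, then $\curl u_1$ is a Radon measure in $\cG$. In particular, $\cR_T(z_0)$ is nowhere dense in $\cY$.
\item[(ii)] If $(u_1,\theta_1)$ is the limit in $\cY$ of elements of $\cR_{T_n}(z_0)$ with $T_n\to0$, then $\theta_1\ge\theta_0$ a.e.\ in $\cG$.
\end{itemize}
\end{thrm}

Nersesyan and Rissel \cite{NR} control the classical Boussinesq system on $\T^2$ by a heat source in a horizontal strip. That configuration satisfies (A2), so their theorem has no counterpart for \eqref{eq:main} with $\gamma>0$. By Theorem~\ref{thm:torus}(a), a force in the same strip restores controllability.

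We turn to bounded domains, which are the setting of Lions' problem.

\begin{thrm}\label{thm:wall}
Let $M=\Omega\subset\R^d$ with $d\in\{2,3\}$, and let $\gamma>0$.
\begin{itemize}
\item[(a)] If $\Omega\setminus\omega$ is compact, then \eqref{eq:main} is globally approximately controllable in every time $T>0$.
\item[(b)] Assume that some point of $\partial\Omega$ has a neighborhood $\cU$ in $\overline\Omega$ that is disjoint from $\omega$, and that $\theta_0>0$ a.e.\ in $\cU$. There are $L=L(\Omega,\cU,\kappa)>0$ and $c=c(\Omega,\cU,\kappa,\gamma,\theta_0)>0$ such that every trajectory starting from $z_0=(u_0,\theta_0)$ satisfies
\begin{equation}\label{eq:speed}
\int_{\cU}\theta(x,t)\,dx\ge c\,e^{-Lt}.
\end{equation}
The set $\cR_T(z_0)$ is nowhere dense in $\cY$ for every $T>0$. Moreover, for each $\theta_1\in L^1_+$ with $\theta_1<\theta_0$ a.e.\ in $\cU$, there is $T_*>0$ such that $\|\theta(T)-\theta_1\|_1\ge T_*$ for all $T\le T_*$ and all trajectories starting from $z_0$.
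\end{itemize}
Part (b) remains true if the force $\xi$ may act in all of $\Omega$.
\end{thrm}

If $\omega$ is the intersection of $\Omega$ with a smooth open set whose boundary is transversal to $\partial\Omega$, then exactly one of the geometric conditions in (a) and (b) holds. The last theorem shows that the sign condition alone does not cause the failure in Theorem~\ref{thm:torus}(b).

\begin{thrm}\label{thm:noheat}
If $M=\T^2$ and $\gamma=0$, then \eqref{eq:main} is globally approximately controllable in every time $T>0$, for every nonempty open set $\omega$.
\end{thrm}

\begin{rmrk}
The obstructions concern the pair $(u,\theta)$. For $g=0$, the velocity solves the Navier--Stokes equations and is controllable by itself. We do not treat compressible fluids, the adiabatic term present in some convection models, the torus $\T^3$, or walls that are isothermal everywhere.
\end{rmrk}

\subsection{Related literature and outline}

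Earlier work falls into three groups.

1) \emph{Global controllability without viscous heating.} Lions' question \cite{Lions} was first answered on closed surfaces, on tori, and under slip conditions, by Coron's return method \cite{Coron,CF,FI,CMS}. The Boussinesq system is treated in \cite{FI,CS}. Controls acting only on the temperature were obtained in \cite{NR,R1}, and finite-dimensional localized controls in \cite{R2}. Very recently, Huang, Liu, and Zhuo \cite{HLZ} settled the no-slip case for the Navier--Stokes equations in dimensions two and three, with a force in any interior ball; see also \cite{ST}. By Theorem~\ref{thm:wall}(b), no control region that is compactly contained in $\Omega$ has this property for \eqref{eq:main} with $\gamma>0$.

2) \emph{Controllability with viscous heating.} The results known to us concern small data. We refer to Barreira and L\'imaco \cite{BL}, and to their account of earlier work by Fern\'andez-Cara and coauthors, for local null controllability.

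3) \emph{Sign constraints and cooling.} For the heat equation, nonnegativity forces a positive minimal control time \cite{LTZ,PZ}. In that setting there is no controlled drift, and Theorem~\ref{thm:noheat} shows that a drift can remove the waiting time for approximate controllability. Bounds for cooling by stirring, as in \cite{IV,Tobasco}, assume a budget for the velocity. In \eqref{eq:speed} there is no such budget.

Our starting point is the classical duality between the temperature and a backward solution $\psi$ of the transport-diffusion equation. It bounds $\iint\psi|Du|^2$ by the final temperature, provided that $\psi$ vanishes in $\omega$. This is useless where $\psi$ is small, and an uncontrolled drift might make $\psi$ small everywhere. The main ingredients that exclude this are as follows.

a) The effect of the drift on the Dirichlet energy of $\psi$ is bounded by the same weighted strain (Lemma~\ref{lem:id}). Constraining $\psi$ by an upper obstacle keeps it away from $\omega$ at a small cost in energy. In two dimensions, this yields $\psi\ge1/2$ on a slowly shrinking disc.

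b) Near a wall, we take for $\psi$ the minimizer of an obstacle problem whose potential is the temperature, and we show that the minimum is almost nondecreasing in time. This is inspired by Perelman's monotonicity of the lowest eigenvalue of $-4\Delta+R$ along the Ricci flow \cite{Perelman}. The equation for $\theta$ plays the role of $\partial_tR=\Delta R+2|\mathrm{Ric}|^2$.

c) The positive results adapt the return method of \cite{Coron,CF,FI}. As in \cite{NR}, we use a reference flow that is a translation outside the control region. The controls are arranged so that they preserve the sign of the temperature.

\paragraph{Outline of the paper.}
Section~\ref{sec:est} contains the estimates a) and b), which do not use the momentum equation. The controls are constructed in Section~\ref{sec:ctrl}. The main results are concluded in Section~\ref{sec:proofs}.

\section{Estimates for the temperature equation}\label{sec:est}

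\subsection{A preliminary inequality}

\begin{lmm}\label{lem:id}
Let $b\in\bV$, and let $\psi\in H^2(M)$ satisfy $0\le\psi\le1$ and $\partial_n\psi=0$ on $\partial M$. Then
\[
\Big|\int(b\cdot\nabla\psi)\Delta\psi\Big|\le C_M\Big(\int\psi|Db|^2\Big)^{1/2}\|\Delta\psi\|_2,
\]
where $C_M$ depends only on $M$. On a flat torus of any size, one can take $C_M=1$.
\end{lmm}

\begin{proof}
Integration by parts gives $\int(b\cdot\nabla\psi)\Delta\psi=-\int Db\,\nabla\psi\cdot\nabla\psi$. On a torus, we may assume that $b$ is smooth and integrate by parts again:
\[
-\int Db\,\nabla\psi\cdot\nabla\psi=\int\psi\,Db:\nabla^2\psi+\frac14\int\Delta b\cdot\nabla(\psi^2).
\]
The last integral vanishes, and we conclude with $\psi^2\le\psi$ and $\|\nabla^2\psi\|_2=\|\Delta\psi\|_2$.

In a domain, we use an inequality that goes back to Lions and Villani \cite{LV}. For $\epsilon>0$,
\[
\int\frac{|\nabla\psi|^4}{(\psi+\epsilon)^2}=\int\frac{\nabla\cdot(|\nabla\psi|^2\nabla\psi)}{\psi+\epsilon}\le 4\|\nabla^2\psi\|_2\Big(\int\frac{|\nabla\psi|^4}{(\psi+\epsilon)^2}\Big)^{1/2}.
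\]
By elliptic regularity, $\int_{\{\psi>0\}}|\nabla\psi|^4/\psi\le C\|\Delta\psi\|_2^2$. Since $\nabla\psi=0$ a.e.\ on $\{\psi=0\}$, the Cauchy--Schwarz inequality ends the proof.
\end{proof}

\subsection{A backward estimate in two dimensions}

If a disc is cold at the final time and the fluid at its center has not moved far, then the fluid near the center was cold and nearly rigid before.

\begin{prpstn}\label{prop:back}
Let $M=\T^2$ and $\gamma>0$. There are $\varepsilon_0,\varrho\in(0,1)$, depending only on $\kappa$ and $\gamma$, with the following property. Let $(u,\theta)$ be a trajectory on $[0,T]$, let $0<\tau\le T$, and let $B(x_0,r)$ with $r\le1$ be disjoint from $\omega$. Denote by $a(t)$ the mean of $u(t)$ over $B=B(x_0,\varrho r)$. If
\[
\tau\le\varepsilon_0r^2,\qquad \int_{T-\tau}^T|a(t)|\,dt\le\varepsilon_0r,\qquad m:=\int_{B(x_0,r)}\theta(T)\le\varepsilon_0,
\]
then
\[
\int_B\theta(t)+\gamma\int_t^T\!\!\int_B|Du|^2\le2m\qquad\text{for all }t\in[T-\tau,T].
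\]
\end{prpstn}

\begin{proof}
Let $\delta\in(0,1)$ be a small absolute constant, to be fixed in Step 5.

\paragraph{Step 1. An obstacle of small energy.}
For $\ell>4$, take a smooth function $k\colon[0,\infty)\to[0,1]$ that is nondecreasing on $[0,\ell]$, vanishes on $[0,3]\cup[2\ell,\infty)$, equals $1$ on $[4,\ell]$, and satisfies $|k'|\le2/\ell$ on $[\ell,2\ell]$. Set
\[
h(x)=\alpha\int_{|x|}^\infty k(t)\,\frac{dt}{t},
\]
where $\alpha\le1/\log(\ell/4)$ is chosen so that $h=1$ in $B_3$. Then $\Delta h=-\alpha k'(|x|)/|x|\le\Lambda:=2\alpha/\ell^2$. Moreover, $\|\nabla h\|_2^2\le2\pi\alpha$ and $\int h\le4\pi\ell^2$. We fix $\ell$ so large that
\begin{equation}\label{eq:h}
\|\nabla h\|_2^2+2\Lambda\int h\le\delta .
\end{equation}

Put $\varrho=1/(2\ell)$ and $\lambda=\varrho r$. We measure $x-x_0$, $t$, $u$, and $\theta$ in the units $\lambda$, $\lambda^2/\kappa$, $\kappa/\lambda$, and $\kappa\gamma/\lambda^2$, respectively. This reduces the problem to $\kappa=\gamma=1$ on a larger torus, with $B=B_1$ and $B(x_0,r)=B_{2\ell}$. For small $\varepsilon_0$, the assumptions imply that $\tau$, $\int_{T-\tau}^T|a|\,dt$, and $m$ are at most $\delta/2$. From now on, $u$, $\theta$, $\eta$, and $a$ are regarded as functions of the backward time $s=T-t\in[0,\tau]$.

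\paragraph{Step 2. The dual problem.}
Let $b$ be a smooth divergence-free field close to $-u$ in $C([0,\tau];H^1)$, and let $N$ be a large number. Let $\psi$ be the classical solution to
\begin{equation}\label{eq:dual}
\partial_s\psi+b\cdot\nabla\psi-\Delta\psi=-\mu,\qquad \mu=N(\psi-h)_+,\qquad\psi|_{s=0}=h .
\end{equation}
The maximum principle gives $0\le\psi\le1$. Hence $\mu=0$ in $B_3$, and $\psi$ is smooth there. Testing \eqref{eq:dual} with $1$ and with $\psi$, we find
\begin{equation}\label{eq:mass}
\iint\mu\le\int h,\qquad \iint|\nabla\psi|^2\le\int h .
\end{equation}
The temperature equation yields
\[
\frac{d}{ds}\int\theta\psi+\int\psi|Du|^2=-\int\theta\mu-\int\theta(u+b)\cdot\nabla\psi-\int_\omega\eta\psi .
\]
The first term on the right is nonpositive because $\theta\ge0$. The time integral of the second is at most $\|\theta\|_{L^2L^4}\|u+b\|_{L^\infty L^4}\|\nabla\psi\|_{L^2L^2}$. In $\omega$ we have $h=0$ and $\psi^2\le\psi=\mu/N$, so the time integral of the third is $O(N^{-1/2})$.

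Set $E(s)=\int\psi|Db|^2$. Given any $\delta_1\in(0,\delta/2)$, we can therefore choose $b$ and $N$ such that
\begin{equation}\label{eq:cost}
\int\theta(s)\psi(s)+\int_0^sE\le m+\delta_1\le\delta\qquad\text{for all }s\in[0,\tau].
\end{equation}
We may also assume that $\|u+b\|_{L^\infty H^1}\le\delta_1$, and that the mean $a_b$ of $b$ over $B_1$ satisfies $\int_0^\tau|a_b|\le\delta$. It suffices to prove that $\psi\ge1/2$ in $B_1\times[0,\tau]$, since the assertion then follows from \eqref{eq:cost} as $\delta_1\to0$.

\paragraph{Step 3. Second derivatives.}
The penalty term satisfies
\[
\int\mu\Delta\psi=-N\int|\nabla(\psi-h)_+|^2+\int\mu\Delta h\le\Lambda\int\mu .
\]
Testing \eqref{eq:dual} with $-2\Delta\psi$ and applying Lemma~\ref{lem:id}, we get
\[
\frac{d}{ds}\|\nabla\psi\|_2^2+\|\Delta\psi\|_2^2\le E+2\Lambda\int\mu .
\]
By \eqref{eq:h}, \eqref{eq:mass}, and \eqref{eq:cost}, both $\sup_s\|\nabla\psi\|_2^2$ and $\int_0^\tau\|\Delta\psi\|_2^2$ are at most $2\delta$. Thus
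\[
n^2:=\|\nabla\psi\|_2^2+\|\nabla^2\psi\|_2^2\qquad\text{satisfies}\qquad\int_0^\tau n^2\le4\delta .
\]

\paragraph{Step 4. A shrinking disc.}
Let $C_1\ge1$ be an absolute constant, to be fixed in this step, and define
\[
\beta=C_1(1+n^2+E+|a_b|),\qquad R(s)^2=4-\int_0^s\beta .
\]
Then $\int_0^\tau\beta\le7C_1\delta$, and $R\in[1,2]$ if $\delta$ is small. Let $s_*>0$ be the largest time in $[0,\tau]$ such that $\psi(s)\ge1/2$ in $B_{R(s)}$ for all $s\le s_*$.

For $s\le s_*$ we have $\|Db\|_{L^2(B_R)}^2\le2E$. Korn's inequality gives a number $\lambda_b(s)$ such that
\begin{equation}\label{eq:korn}
b=a_b+\lambda_bx^\perp+\tilde b,\qquad \|\tilde b\|_{H^1(B_R)}\le C\sqrt E .
\end{equation}
Put $f=|\nabla\psi|$ and $w=R^2-|x|^2$, and consider
\[
X=\int_{B_R}wf^4,\qquad Y=\int_{B_R}f^4,\qquad Z=\int_{B_R}w|\nabla(f^2)|^2 .
\]
In $B_3$, differentiation of \eqref{eq:dual} shows that
\[
(\partial_s+b\cdot\nabla-\Delta)f^4\le4|Db|f^4-2|\nabla(f^2)|^2 .
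\]
We multiply this by $w$ and integrate over $B_R$. As $w=0$ on $\partial B_R$, we obtain
\begin{equation}\label{eq:X}
X'+\beta Y+2Z\le2R\int_{\partial B_R}f^4+2\int_{B_R}|b\cdot x|f^4+4\int_{B_R}w|Db|f^4 .
\end{equation}

In the next estimates, norms are taken over $B_R$, and all constants are absolute. We use $\|f\|_{H^1}\le n$ and the Gagliardo--Nirenberg inequalities
\[
\|f\|_6^3\le C\|f\|_4^2\|f\|_{H^1},\qquad \|f\|_{16/3}^4\le C\|f\|_4^3\|f\|_{H^1}.
\]
The trace inequality in $W^{1,1}$ gives
\[
\int_{\partial B_R}f^4\le C\int_{B_R}f^3(f+|\nabla f|)\le C\|f\|_6^3\,n\le CY^{1/2}n^2 .
\]
The rotation in \eqref{eq:korn} does not contribute to $b\cdot x$. Hence
\[
\int_{B_R}|b\cdot x|f^4\le2|a_b|Y+2\|\tilde b\|_4\|f\|_{16/3}^4\le2|a_b|Y+C\sqrt E\,nY^{3/4}.
\]
Finally, the embedding $W^{1,1}_0\subset L^2$ yields
\[
\|wf^4\|_2\le C\|\nabla(wf^4)\|_1\le C(Y+Y^{1/2}Z^{1/2}),
\]
so the last term of \eqref{eq:X} is at most $2Z+C(\sqrt E+E)Y$. Altogether,
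\[
X'+\beta Y\le C(1+n^2+E+|a_b|)(1+Y).
\]
We take $C_1$ larger than this constant $C$. Then $X'\le\beta$. Since $X(0)=0$, it follows that $X\le7C_1\delta$ on $[0,s_*]$.

\paragraph{Step 5. The lower bound.}
Fix a radial function $0\le\phi\in C_c^\infty(B_{1/2})$ with $\int\phi=1$. By \eqref{eq:korn},
\[
\Big|\frac{d}{ds}\int\phi\psi\Big|=\Big|\int\psi\big((a_b+\tilde b)\cdot\nabla\phi+\Delta\phi\big)\Big|\le C\beta .
\]
Hence $\int\phi\psi\ge1-C\delta$ on $[0,s_*]$.

For $x\in B_R$, $y\in B_{1/2}$, and $t\in(0,1)$, the concavity of $w$ gives $w((1-t)x+ty)\ge3t/4$. Consequently,
\begin{align*}
\int\phi(y)|\psi(x)-\psi(y)|\,dy&\le C\int_0^1\Big(\int_{B_{1/2}}f^4((1-t)x+ty)\,dy\Big)^{1/4}dt\\
&\le C\int_0^1(t^{-3}X)^{1/4}\,dt\le C\delta^{1/4}.
\end{align*}
For small $\delta$, we conclude that $\psi(s)\ge3/4$ in $B_{R(s)}$ for all $s\le s_*$. By continuity, $s_*=\tau$.
\end{proof}

\subsection{A monotone quantity near the wall}\label{sec:wall}

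In this subsection, $M=\Omega$ and $\gamma>0$. We first prove a substitute for Korn's inequality on the set where an almost subharmonic function is close to its maximum. It relies on the following bound for the Neumann heat kernel of $\Omega$ (see \cite{GS}):
\begin{equation}\label{eq:gauss}
p_t(x,y)\ge c\,t^{-d/2}\qquad\text{if }|x-y|\le\sqrt t\le1 .
\end{equation}

\begin{lmm}\label{lem:ray}
There are $\varepsilon\in(0,1/4)$ and $r_0,C>0$, depending only on $\Omega$, with the following property. Let $r\le r_0$, and let $\psi\in H^2(\Omega)$ satisfy $0\le\psi\le1$, $\partial_n\psi=0$ on $\partial\Omega$, and $\Delta\psi\ge-\varepsilon/r^2$. Set
\[
S=\{x\in\Omega:\ \dist(x,\partial\Omega)\le r,\ \psi(x)\ge1-\varepsilon\}.
\]
Then, for all $u\in H_0^1(\Omega;\R^d)$,
\[
\int_S|u|\le Cr\int_{\{\psi>1/2\}}|Du| .
\]
\end{lmm}

\begin{proof}
We may assume that $u$ is smooth and compactly supported. Note that $\psi$ is continuous, as $d\le3$. Fix $x\in S$, and put $z=1-\psi$ and $F=z-z^2/2$. Then $z/2\le F\le z$, $\partial_nF=0$, and $\Delta F\le\varepsilon/r^2-|\nabla z|^2$. The Neumann heat semigroup $P_t$ therefore satisfies
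\[
P_tF(x)+\int_0^tP_s(|\nabla z|^2)(x)\,ds\le F(x)+\varepsilon t/r^2\le37\varepsilon\qquad\text{for }t\le36r^2 .
\]
Let $\ell_k=3r2^{-k}$ and $\Omega_k=\Omega\cap B(x,\ell_k)$ for $k\ge0$. Using \eqref{eq:gauss} for times in $[\ell_k^2,4\ell_k^2]$, we get
\begin{equation}\label{eq:wiener}
\sup_k\ell_k^{-d}\int_{\Omega_k}z\le C\varepsilon,\qquad \sum_k\ell_k^{2-d}\int_{\Omega_k}|\nabla z|^2\le C\varepsilon .
\end{equation}
If $\varepsilon$ is small, $\tilde z=(z-1/4)_+$ thus vanishes on at least half of each $\Omega_k$. For small $r_0$, the set $\Omega_k$ is star-shaped with respect to a ball of radius $\ell_k/8$. Poincar\'e's inequality gives $\int_{\Omega_k}\tilde z^2\le C\ell_k^2\int_{\Omega_k}|\nabla z|^2$.

Let $\Sigma$ be the set of unit vectors $\sigma$ with $\sigma\cdot n\ge1/2$, where $n$ is the outer normal at the boundary point closest to $x$. For small $r_0$, the ray $x+t\sigma$ first meets $\partial\Omega$ at some $t(\sigma)\le3r$. Call $\sigma\in\Sigma$ \emph{$k$-bad} if $z(x+t\sigma)\ge1/2$ for some $t\in(\ell_{k+1},\ell_k]$ with $t\le t(\sigma)$. For a.e.\ such $\sigma$, the one-dimensional Sobolev inequality on $[t/2,t]$ gives
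\[
1\le C\int_{t/2}^t\big(\ell_k^{-1}\tilde z^2+\ell_k|\nabla z|^2\big)(x+s\sigma)\,ds .
\]
Integrating over $\sigma$, we see that the $k$-bad directions have measure at most $C\ell_k^{2-d}\int_{\Omega_k}|\nabla z|^2$. By \eqref{eq:wiener}, for small $\varepsilon$, the set $\Sigma'$ of directions in $\Sigma$ that are not $k$-bad for any $k$ has at least half the measure of $\Sigma$. This implies $|v|\le C\int_{\Sigma'}|v\cdot\sigma|\,d\sigma$ for all $v\in\R^d$.

Since $u$ vanishes on the wall, $u(x)\cdot\sigma=-\int_0^{t(\sigma)}Du(x+t\sigma)\sigma\cdot\sigma\,dt$. For $\sigma\in\Sigma'$, this segment lies in $\{\psi>1/2\}$. Extending $u$ by zero, we obtain
\[
|u(x)|\le C\int_{\mathbb{S}^{d-1}}\int_0^{3r}\big(\mathbb{I}_{\{\psi>1/2\}}|Du|\big)(x+t\sigma)\,dt\,d\sigma .
\]
It remains to integrate over $x\in S$.
\end{proof}

Let $\cU$ be a neighborhood in $\overline\Omega$ of a boundary point, disjoint from $\omega$. We fix the following objects, with $\varepsilon$ and $r_0$ from Lemma~\ref{lem:ray}.
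\begin{itemize}
\item A function $h\in C^\infty(\overline\Omega;[0,1])$ supported in $\cU$, equal to $1$ near that boundary point, and with $\partial_nh=0$. A product of a tangential and a normal cutoff will do. We set $\Lambda=1+\|\Delta h\|_\infty$.
\item A smooth nondecreasing function $H$ with $H=0$ on $[0,1-\varepsilon]$, $H=1$ on $[1,\infty)$, and $H'\le2/\varepsilon$.
\item For a given $m>0$, a smooth function $W\ge0$ on $\overline\Omega$, supported in $\{h=1\}\cap\{\dist(\cdot,\partial\Omega)\le r\}$, with $\int W=m$ and $W\le Cm/r$. We take $r\le r_0$ so small that
\[
\lambda:=2\|W\|_\infty/\varepsilon\le\varepsilon/r^2 .
\]
\end{itemize}
For $\Theta\in L^2_+$, define
\[
J_\Theta(\psi)=\int\Big(\tfrac12|\nabla\psi|^2+(\Lambda+\Theta)\psi-WH(\psi)\Big),\qquad \Phi(\Theta)=\min_{0\le\psi\in H^1}J_\Theta(\psi)\le0 .
\]
Minimizers exist by the direct method. They satisfy $\psi\le1$, by truncation, and $\|\nabla\psi\|_2^2\le2m$.

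A minimizer solves the obstacle problem with obstacle $0$, natural boundary condition, and datum $\Lambda+\Theta-WH'(\psi)\in L^2$. The Lewy--Stampacchia inequality and elliptic regularity (see \cite{Troianiello}) give $\psi\in H^2$ and
\begin{equation}\label{eq:EL}
\Delta\psi=\big(\Lambda+\Theta-WH'(\psi)\big)\mathbb{I}_{\{\psi>0\}},\qquad\partial_n\psi=0 .
\end{equation}
In particular, $\Delta\psi\ge-\lambda$, so Lemma~\ref{lem:ray} applies. On $\{\psi>h\}$ we have $W=0$, hence $\Delta\psi\ge\Lambda\geq\Delta h$. Testing with $(\psi-h)_+$ shows that this function is constant, and it vanishes where $h=1$. Therefore
\begin{equation}\label{eq:supp}
0\le\psi\le h .
\end{equation}

\begin{prpstn}\label{prop:mono}
Set $L=2\kappa\lambda$ and $K_*=C_\Omega^2/(2\kappa\gamma)$, with $C_\Omega$ from Lemma~\ref{lem:id}. There is $C=C(\Omega,\cU,m,\gamma)$ such that, for all $K\ge K_*$ and all trajectories,
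\[
\Phi\big(Ke^{Lt}\theta(t)\big)\ge\Phi\big(K\theta(0)\big)-\frac CK\int_0^te^{-Ls}\,ds .
\]
\end{prpstn}

\begin{proof}
Put $\Theta(t)=Ke^{Lt}\theta(t)$. The minimizers are uniformly bounded in $H^1$, so $\Phi$ is Lipschitz for the norm of $(H^1)'$. Hence $\varphi(t)=\Phi(\Theta(t))$ is absolutely continuous.

Take a time $t$ at which $\varphi$ and $\Theta$ are differentiable and the equation holds. Let $\psi$ be a minimizer for $\Theta(t)$. The nonnegative function $s\mapsto J_{\Theta(s)}(\psi)-\varphi(s)$ vanishes at $s=t$, so $\varphi'(t)=\langle\partial_t\Theta,\psi\rangle$. By \eqref{eq:supp}, $\psi$ vanishes in $\omega$. With $E=\int\psi|Du|^2$, we thus have
\begin{equation}\label{eq:phiprime}
\varphi'=L\int\Theta\psi+\kappa\int\Theta\Delta\psi+\int\Theta\,u\cdot\nabla\psi+\gamma Ke^{Lt}E .
\end{equation}

Let $Q=\int_{\{\psi>0\}}\Theta^2$. Since $WH'(\psi)\le2\lambda\psi$ and $\Theta\ge0$, equation \eqref{eq:EL} gives
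\[
\int\Theta\Delta\psi\ge Q-2\lambda\int\Theta\psi,\qquad\|\Delta\psi\|_2\le\sqrt Q+C .
\]
So the first two terms of \eqref{eq:phiprime} add up to at least $\kappa Q$.

Equation \eqref{eq:EL} also gives $\Theta\nabla\psi=(\Delta\psi-\Lambda+WH'(\psi))\nabla\psi$ a.e. Hence
\[
\int\Theta\,u\cdot\nabla\psi=\int(u\cdot\nabla\psi)\Delta\psi-\int H(\psi)\,u\cdot\nabla W .
\]
The last integrand vanishes outside the set $S$ of Lemma~\ref{lem:ray}. By Lemmas~\ref{lem:id} and~\ref{lem:ray}, the right-hand side is at least $-\sqrt E\,(C_\Omega\sqrt Q+C)$.

Finally, $C_\Omega\sqrt{EQ}\le\kappa Q+\frac12\gamma K_*E$. Therefore
\[
\varphi'\ge\tfrac12\gamma Ke^{Lt}E-C\sqrt E\ge-\frac{C^2}{2\gamma K}\,e^{-Lt}. \qedhere
\]
\end{proof}

\section{Controls along flushing flows}\label{sec:ctrl}

\begin{dfntn}
A \emph{flushing flow} is a smooth divergence-free field $y$ on $\overline M\times[0,1]$, vanishing near $\partial M$ and near the times $0$ and $1$, together with an open set $O$ such that $M\setminus\omega\subset O\Subset M$ and
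\begin{itemize}
\item $y=\nabla\pi$ in $O\times[0,1]$ for some $\pi\in C^\infty(\overline M\times[0,1])$;
\item every integral curve of $y$ is outside $\overline O$ at some time.
\end{itemize}
It is \emph{rigid} if $y(\cdot,s)$ is constant in $O$ for every $s$.
\end{dfntn}

\begin{prpstn}\label{prop:pos}
Assume that there is a rigid flushing flow, or that $M=\T^2$, $\gamma=0$, and there is a flushing flow. Then \eqref{eq:main} is globally approximately controllable in every time $T>0$.
\end{prpstn}

\begin{proof}
Call a state $(u,\theta)$ \emph{regular} if it is smooth on $\overline M$, $u$ vanishes near $\partial M$, and $\theta>0$ on $\overline M$. Regular states are dense in $\cX$. In Steps 1--3, we find $C_*,\rho_0>0$, depending only on $y$, for which the following holds.
\begin{quote}
$(\ast)$ Let $z_i=(u_i,\theta_i)$, $i=0,1$, be regular, and let $\rho\in(0,\rho_0)$. For all sufficiently small $\delta$, every state of $\cX$ within distance $\rho$ of $z_0$ can be steered in time $\delta$ to within distance $C_*\rho$ of $z_1$.
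\end{quote}

\paragraph{Step 1. The transport problem.}
Let $\Xi_s$ be the flow of $y$. By compactness, there are a finite smooth partition of unity $(\chi_j)$ on $\overline M$ and open intervals $I_j\Subset(0,1)$ such that $\Xi_s(\operatorname{supp}\chi_j)\cap\overline O=\emptyset$ for $s\in I_j$. Let $c_j$ be smooth and increase from $0$ to $1$ inside $I_j$. The function
\[
c(\cdot,s)=\sum_jc_j(s)\,\chi_j\circ\Xi_s^{-1}
\]
takes values in $[0,1]$, equals $0$ at $s=0$ and $1$ at $s=1$, and satisfies $\partial_sc+y\cdot\nabla c=0$ in $O$.

For $i=0,1$, let $\vartheta_i$ and $A_i$ solve
\[
\partial_s\vartheta_i+y\cdot\nabla\vartheta_i=0,\qquad \partial_sA_i+(y\cdot\nabla)A_i+\sum_l(A_i)_l\nabla y_l=0,\qquad(A_i,\vartheta_i)|_{s=i}=z_i .
\]
Then $\vartheta=(1-c)\vartheta_0+c\vartheta_1>0$ and $A=(1-c)A_0+cA_1$ solve the same equations in $O$, and $(A,\vartheta)$ joins $z_0$ to $z_1$.

Let $P$ be the Leray projector. On the torus, put $v=PA$. In a domain, put $\bar v=(1-s)u_0+su_1$. The zero extension of $P(A-\bar v)$ is divergence-free in $\R^d$, so the Biot--Savart law writes it as $\curl\Psi$, with $\Psi$ smooth in $\Omega$. We set $v=\bar v+\curl(\chi\Psi)$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ in $O$.

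In both cases, $v$ is a smooth path in $\bV$ from $u_0$ to $u_1$, and $v=PA$ in $O$. The operator applied to $A_i$ above maps gradients to gradients, and $\nabla y$ is symmetric in $O$. Hence, in $O$, the field
\begin{equation}\label{eq:lin}
\partial_sv+(y\cdot\nabla)v+(v\cdot\nabla)y
\end{equation}
is the gradient of a function that is smooth on $\overline M\times[0,1]$.

\paragraph{Step 2. The controls.}
Evaluate $y$, $v$, and $\vartheta$ at $s=t/\delta$, and look for $u=\delta^{-1}y+v+r$ and $\theta=\vartheta+\sigma$. Set $\beta=\partial_s\vartheta+y\cdot\nabla\vartheta$, which vanishes in $O$, and write $\beta=\beta_+-\beta_-$. Define
\[
\mathcal{B}r=(y\cdot\nabla)r\pm(r\cdot\nabla)y,
\]
with the sign $+$ on the torus and $-$ in a domain. In a domain the flow is rigid, so the sign is irrelevant in $O$. We solve
\begin{equation}\label{eq:aux}
\begin{gathered}
\partial_tr+\delta^{-1}\mathcal{B}r+((v+r)\cdot\nabla)(v+r)-\nu\Delta(v+r)+\nabla q=g(\theta-\theta_*)\eg,\\
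\partial_t\theta+u\cdot\nabla\theta-\kappa\Delta\theta+\delta^{-1}(\beta_-/\vartheta)\,\theta=\gamma|D(v+r)|^2+\delta^{-1}\beta_+,
\end{gathered}
\end{equation}
with $r(t)\in\bV$, $\partial_n\theta=0$, and the given initial state for $(u,\theta)$. The maximum principle for the second equation gives $\theta\ge0$.

In $O$ we have $\Delta y=0$ and $\gamma Dy=0$. Moreover, $\partial_sy+(y\cdot\nabla)y$ and \eqref{eq:lin} agree in $O$ with gradients of globally smooth functions. Therefore $(u,\theta)$ satisfies the uncontrolled equations in $O\supset M\setminus\omega$, for a suitable pressure. We define $\xi$ and $\eta$ as the residuals in $\omega$. They belong to $L^2$, because the terms quadratic in $r$ cancel.

\paragraph{Step 3. A priori estimates.}
The function $\sigma$ solves
\[
\partial_t\sigma+u\cdot\nabla\sigma-\kappa\Delta(\vartheta+\sigma)+\delta^{-1}(\beta_-/\vartheta)\sigma=\gamma|D(v+r)|^2-(v+r)\cdot\nabla\vartheta .
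\]
We test this with $\sigma$. The transport term vanishes, and the term of order $\delta^{-1}$ has the good sign.

We test the first equation in \eqref{eq:aux} with $r-P\Delta r$. In a domain, $\mathcal{B}r$ belongs to $\bV$; this observation is also used in \cite[Lemma 7]{HLZ}. Thus, in both geometries,
\[
\Big|\int\mathcal{B}r\cdot P\Delta r\Big|=\Big|\int\nabla\mathcal{B}r:\nabla r\Big|\le C_y\|r\|_{H^1}^2 ,
\]
where $C_y$ depends only on $y$. For $d\le3$, the nonlinear terms satisfy
\[
\Big|\int(r\cdot\nabla)r\cdot P\Delta r\Big|\le C\|r\|_{H^1}^{3/2}\|r\|_{H^2}^{3/2},\qquad \int|Dr|^2|\sigma|\le C\|r\|_{H^1}^{3/2}\|r\|_{H^2}^{1/2}\|\sigma\|_{H^1}.
\]
With $e=\|r\|_{H^1}^2+\|\sigma\|_2^2$, Young's inequality and the regularity theory for the Stokes operator \cite{Temam} yield
\begin{equation}\label{eq:e}
e'+c\big(\|r\|_{H^2}^2+\|\sigma\|_{H^1}^2\big)\le C_y\delta^{-1}e+C(1+e^3).
\end{equation}
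The constant $C$ depends on $z_0$ and $z_1$, but not on $\delta$. As long as $e\le1$, we obtain $e\le\exp(C_y)(\rho^2+2C\delta)$. For small $\rho_0$ and $\delta$, the Galerkin method therefore provides a solution on $[0,\delta]$ in the class of trajectories, with $e(\delta)\le2\exp(C_y)\rho^2$. This proves $(\ast)$.

\paragraph{Step 4. Arbitrary times.}
The equilibrium $z_*=(0,\theta_*)$ is a regular state. Without controls, $e=\|u\|_{H^1}^2+\|\theta-\theta_*\|_2^2$ satisfies $e'\le C(e+e^3)$. So trajectories that start sufficiently close to $z_*$ exist and stay close to $z_*$ during the time $T$.

We first apply $(\ast)$ to go from a neighborhood of $z_*$ to the desired neighborhood of the target in a time $\delta_2<T/2$. Next, we apply $(\ast)$ to go, in a time $\delta_1<T/2$, from the initial state so close to $z_*$ that the uncontrolled solution remains in that neighborhood of $z_*$ during the time $T$. In between, the controls are switched off for the time $T-\delta_1-\delta_2$.
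\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Bounds outside the control region}

Proposition~\ref{prop:back} leaves room for fast translations. Under (A1) or (A2), the momentum equation excludes them.

\begin{lmm}\label{lem:anchor}
Under the assumptions of Theorem~\ref{thm:structure}, fix $z_0\in\cX$, $z_1=(u_1,\theta_1)\in\cY$, $T_0>0$, and a compact set $\cK\subset\cG$. There are $\varepsilon,\tau_0,C>0$ with the following property. If a trajectory on $[0,T]$, with $T\le T_0$, starts from $z_0$ and ends within distance $\varepsilon$ of $z_1$ in $\cY$, then
\[
\sup_{[T-\tau,T]}\int_\cK\theta+\int_{T-\tau}^T\int_\cK\big(|u|^2+|\nabla u|^2\big)\le C,\qquad\tau=\min\{T,\tau_0\}.
\]
\end{lmm}

\begin{proof}
We enlarge $\cK$ so that it is connected and contains the loops in (A1) or (A2). Take $\varepsilon_0$ and $\varrho$ from Proposition~\ref{prop:back}. Choose $r\le1$ such that $B(x,r)\subset\cG$ and $\int_{B(x,r)}\theta_1\le\varepsilon_0/2$ for all $x\in\cK$. Let $\varepsilon=\varepsilon_0/2$ and $\tau_0\le\varepsilon_0r^2$.

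Cover $\cK$ by finitely many discs $B(x_j,\varrho r)$ with $x_j\in\cK$. Their union $\mathcal{O}$ is connected. Let $a_j(t)$ and $U(t)$ be the means of $u(t)$ over the $j$-th disc and over $\mathcal{O}$, and put $D(t)=\|Du(t)\|_{L^2(\mathcal{O})}$.

A field with vanishing strain in $\mathcal{O}$ lifts to an infinitesimal rigid motion. This motion is periodic along a non-contractible loop, so it is constant. Korn's inequality on each disc and the usual compactness argument thus give
\begin{equation}\label{eq:kornO}
\|u-U\|_{H^1(\mathcal{O})}\le CD .
\end{equation}
Let $t_*$ be the smallest time in $[T-\tau,T]$ such that $\int_{t_*}^T|a_j|\le\varepsilon_0r$ for all $j$. By Proposition~\ref{prop:back},
\begin{equation}\label{eq:boot}
\sup_{[t_*,T]}\int_{\mathcal{O}}\theta+\int_{t_*}^TD^2\le C .
\end{equation}

For a loop in $\mathcal{O}$ of class $k\in\mathbb{Z}^2$, mollification of its tangent measure gives a divergence-free field $\zeta\in C_c^\infty(\mathcal{O})$ with $\int\zeta=2\pi k$. The circulation $\Gamma=\int u\cdot\zeta$ satisfies $|\Gamma-2\pi k\cdot U|\le CD$. Since $\int u\cdot\nabla\zeta_i=0$ for each $i$, the momentum equation gives
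\[
\Gamma'=\int(u-U)\cdot(u\cdot\nabla)\zeta+\nu\int(u-U)\cdot\Delta\zeta+g\int(\theta-\theta_*)\,\eg\cdot\zeta .
\]
By \eqref{eq:kornO} and \eqref{eq:boot}, it follows that $|\Gamma'|\le C(1+D^2+D|U|)$ on $[t_*,T]$.

Under (A1), we collect the circulations of the two loops in a vector $\Gamma$, and we obtain
\begin{equation}\label{eq:U}
|U|\le C(1+D+|\Gamma|).
\end{equation}
Under (A2), we argue with the mean $\bar u$ of $u$ over $\T^2$. It satisfies $\bar u_1'=0$ and $\bar u_2'\ge-g\theta_*$, and it is bounded at the times $0$ and $T$. Hence it is bounded on $[0,T]$. The field $\zeta^\perp$ is curl-free, so it is the sum of a constant and a gradient. This gives $\int u\cdot\zeta^\perp=2\pi k^\perp\cdot\bar u$. Thus $|k^\perp\cdot U|\le C(1+D)$, and \eqref{eq:U} holds again.

In both cases, $|\Gamma(T)|\le C$ and $|\Gamma'|\le C(1+D^2+D|\Gamma|)$. Gr\"onwall's lemma bounds $\Gamma$ on $[t_*,T]$. Therefore $|U|+|a_j|\le C(1+D)$, and $\int_{t_*}^T|a_j|\le C\sqrt{\tau_0}$ with $C$ independent of $\tau_0$. For small $\tau_0$, this is less than $\varepsilon_0r$, which forces $t_*=T-\tau$. The assertion follows from \eqref{eq:kornO} and \eqref{eq:boot}.
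\end{proof}

\subsection{Conclusion of Theorem~\ref{thm:structure}}

Let $0\le\phi\in C_c^\infty(\cG)$. We consider trajectories whose final states converge to $(u_1,\theta_1)$ in $\cY$, and we apply Lemma~\ref{lem:anchor} with $\cK=\operatorname{supp}\phi$. Space-time integrals refer to the interval $(T-\tau,T)$. If $S$ is smooth, increasing, and concave on $[0,\infty)$, with bounded second derivative, then
\begin{equation}\label{eq:renorm}
\frac{d}{dt}\int\phi^2S(\theta)\ge\int S(\theta)\big(u\cdot\nabla\phi^2+\kappa\Delta\phi^2\big)-\kappa\int\phi^2S''(\theta)|\nabla\theta|^2 .
\end{equation}

\paragraph{Part (i).}
Take $S(\theta)=(1+\theta)^{1/2}$ in \eqref{eq:renorm}, and put $Z=(1+\theta)^{1/4}$. As $S(\theta)$ is bounded in $L^\infty L^2(\cK)$, we get $\iint\phi^2|\nabla Z|^2\le C$. Hence $\phi Z$ is bounded in $L^2H^1\cap L^\infty L^4\subset L^6L^6$, and
\[
\iint\phi^4|\nabla\theta|=4\iint(\phi Z)^3\phi|\nabla Z|\le C .
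\]
In $\cG$, the vorticity $w=\curl u$ solves $\partial_tw+u\cdot\nabla w-\nu\Delta w=g\partial_1\theta$. We test this equation with smooth approximations of $\tau^{-1}(t-T+\tau)\phi^4\operatorname{sgn}w$ and find
\[
\int\phi^4|w(T)|\le\iint|w|\big(\tau^{-1}\phi^4+|u||\nabla\phi^4|+\nu|\Delta\phi^4|\big)+g\iint\phi^4|\nabla\theta|\le C .
\]
The final vorticities are thus bounded in $L^1_{\mathrm{loc}}(\cG)$, and their limit $\curl u_1$ is a Radon measure in $\cG$. The fields with this property form a proper linear subspace of $\bH$. So the closure of $\cR_T(z_0)$ has empty interior in $\cY$.

\paragraph{Part (ii).}
For large $n$ we have $\tau=T_n$. With $S(\theta)=\theta/(1+\theta)$, inequality \eqref{eq:renorm} and Lemma~\ref{lem:anchor} give
\[
\int\phi^2S(\theta(T_n))\ge\int\phi^2S(\theta_0)-C\sqrt{T_n}.
\]
In the limit, $\int\phi^2(S(\theta_1)-S(\theta_0))\ge0$ for all $\phi$. Hence $\theta_1\ge\theta_0$ a.e.\ in $\cG$. \qed

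\subsection{Conclusion of Theorems~\ref{thm:torus} and~\ref{thm:noheat}}

\paragraph{Theorem~\ref{thm:torus}(a).}
The open set $\omega$ contains a smooth simple closed curve of some class $k\ne0$. Let $O$ be the complement of a closed tubular neighborhood of this curve contained in $\omega$. Every loop that avoids the curve has its class in $\mathbb{Z}k$, so $k^\perp\cdot x$ has a single-valued branch near $\overline O$.

Take $y=\alpha(s)k^\perp$, where $\alpha\in C_c^\infty((0,1))$ and $\int\alpha=2\pi$. Each integral curve is a loop of class $k^\perp$, and therefore meets the curve. Thus $y$ is a rigid flushing flow, and Proposition~\ref{prop:pos} applies.

\paragraph{Theorem~\ref{thm:torus}(b).}
Each boundary curve of $\omega$ can be pushed into $\omega$. It is therefore contractible and bounds a closed disc. Any two of these discs are nested or disjoint. The complement $\cG$ of their union is connected and satisfies (A1). As $\cG$ does not meet $\partial\omega$ and cannot lie in $\omega$, it is disjoint from $\omega$. We conclude by Theorem~\ref{thm:structure}(i).

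\paragraph{Theorem~\ref{thm:noheat}.}
We recall the construction of a flushing flow from \cite{Coron,CF}. Fix discs $D_0\Subset D_1\Subset\omega$, and put $O=\T^2\setminus\overline{D_1}$. Let $\mathcal{P}$ be the space of smooth functions $\pi$ with $\operatorname{supp}\Delta\pi\subset D_0$. Bogovski\u{\i}'s operator modifies $\nabla\pi$ inside $D_0$ to a divergence-free field $y_\pi$.

For $x\notin\overline{D_0}$, the vectors $\nabla\pi(x)$ with $\pi\in\mathcal{P}$ span $\R^2$. Otherwise, a directional derivative of the Green function with pole $x$ would be constant in $D_0$. By analyticity it would be constant in $\T^2\setminus\{x\}$, which contradicts its singularity.

Consequently, every smooth path in $\T^2\setminus\overline{D_0}$ is an integral curve of a finite combination of fields $y_\pi$ with smooth time-dependent coefficients. In this way, any point outside $D_1$, together with a neighborhood, can be carried into $D_1$. Running the field backwards returns all points to their initial positions. A concatenation of finitely many such fields, after a change of the time variable, is a flushing flow. Proposition~\ref{prop:pos} applies. \qed

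\subsection{Conclusion of Theorem~\ref{thm:wall}}

\paragraph{Part (a).}
Take an open set $O$ with $\Omega\setminus\omega\subset O\Subset\Omega$. By cutting off a linear stream function or vector potential, we obtain a divergence-free field $y_0\in C_c^\infty(\Omega)$ that equals a constant unit vector near $\overline O$. Let $\alpha\in C_c^\infty((0,1))$ satisfy $\int\alpha>\operatorname{diam}\Omega$. No integral curve of $y=\alpha(s)y_0$ can stay in $\overline O$. Thus $y$ is a rigid flushing flow, and Proposition~\ref{prop:pos} applies.

\paragraph{Part (b): the bound \eqref{eq:speed}.}
We use the notation of Section~\ref{sec:wall}. Since
\[
J_\Theta(h)=\int\Big(\tfrac12|\nabla h|^2+(\Lambda+\Theta)h\Big)-m,
\]
we can choose $m=m(\Omega,\cU)$ such that $\Phi(0)<0$.

A minimizer $\psi_K$ for $K\theta_0$ satisfies $K\int\theta_0\psi_K\le m$. As $\theta_0>0$ a.e.\ in $\cU$, it follows that $\psi_K\to0$ in measure when $K\to\infty$. Hence
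\[
\Phi(K\theta_0)\ge-\int WH(\psi_K)\longrightarrow0 .
\]
By Proposition~\ref{prop:mono}, we can fix $K$ such that $\Phi(Ke^{Lt}\theta(t))\ge\Phi(0)/2$ for all $t$ and all trajectories. On the other hand, testing with a minimizer for $\Theta=0$ and using \eqref{eq:supp}, we get
\[
\Phi\big(Ke^{Lt}\theta(t)\big)\le\Phi(0)+Ke^{Lt}\int_\cU\theta(t).
\]
This proves \eqref{eq:speed} with $c=|\Phi(0)|/(2K)$.

The bound also holds, with other constants, for every smaller neighborhood of the boundary point. So the closure of $\cR_T(z_0)$ contains no state whose temperature vanishes near that point. Such states are dense in $\cY$, and hence $\cR_T(z_0)$ is nowhere dense.

\paragraph{Part (b): the minimal time.}
Now take $K=K_*$, and choose $m$ so large that $\Phi(K_*\theta_0)<0$. Let $\psi_*$ be a corresponding minimizer. It is nonzero, supported in $\cU$, and independent of the trajectory. Testing with $\psi_*$, we find
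\[
\Phi\big(K_*e^{LT}\theta(T)\big)\le\Phi(K_*\theta_0)+K_*\int\big(e^{LT}\theta(T)-\theta_0\big)\psi_* .
\]
Together with Proposition~\ref{prop:mono}, this gives $e^{LT}\int\theta(T)\psi_*\ge\int\theta_0\psi_*-CT$. Since $0\le\psi_*\le1$, it follows for $T\le1$ that
\[
\|\theta(T)-\theta_1\|_1\ge\int(\theta_0-\theta_1)\psi_*-CT .
\]
The integral on the right is positive, which provides $T_*$. The momentum equation was not used in part (b), so the force may act everywhere. \qed

\end{document}
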